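# Top eigenvalues of the bootstrapped sample covariance matrix in high-dimensional factor models: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Zhao and Zhou (2025) showed that, after bootstrapping a high-dimensional factor model, sufficiently strong spiked eigenvalues are asymptotically Gaussian and the largest non-spiked eigenvalue is asymptotically Gumbel. This paper gives short proofs of their three theorems, as corrected in their errata, and of the Gumbel limit. Each spike is located by one trial vector. For the non-spiked eigenvalue, we remove the observations with large weights and expand the remaining resolvent in a geometric series. No local law or comparison with Gaussian matrices is used. No assumption is added, and the rate in the non-spiked theorem improves from $n^{-2/3+c}$ to $n^{-1+c}$.

## 1. Introduction

The number of common factors in a large panel is usually inferred from the leading eigenvalues of the sample covariance matrix. Yu, Zhao and Zhou (2025), henceforth YZZ, built tests on the response of these eigenvalues to resampling. Three theorems support the tests: a representation of the bootstrapped spikes (their Theorem 3.3), a conditional central limit theorem (Theorem 3.5), and a comparison of the first non-spiked eigenvalue with its factor-free counterpart (Theorem 4.3).

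For the spikes, YZZ follow the determinant method of Cai, Han and Pan (2020). This involves martingale expansions, a Lindeberg replacement and a self-consistent equation. Without bootstrap, perturbative treatments of diverging spikes were given by Wang and Fan (2017) and Diaconu (2021).

For the non-spiked eigenvalue, YZZ isolate the observation with the largest weight. They then establish local laws and eigenvalue rigidity, drawing on Lee and Schnelli (2016) and Kwak, Lee and Park (2021). Ding, Xie, Yu and Zhou (2023) treat more general weights, also through local laws. Xie (2026) obtains further conditional and unconditional limits for the multiplier bootstrap.

### 1.1 Our contributions

Firstly, both theorems on the spikes are deduced from one expansion, Lemma 3.1. As in Wang and Fan (2017), we write the companion matrix as signal plus noise. We then apply the classical Kato–Temple inequality (Kato, 1949) to a Gram–Schmidt vector. The bias reduces to a single quadratic form, and an $\ell^2$ bound on the eigenvector suffices for the variance estimator.

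Secondly, we remove about $n^\delta$ observations where YZZ remove one. The remaining matrix then has norm at most a fixed fraction of the top noise eigenvalue, so its resolvent is a geometric series whose terms are bounded by second moments. Neither a local law nor a gap between the two largest weights is needed. Separating large from small terms is an old device for heavy-tailed matrices (Soshnikov, 2004; Auffinger, Ben Arous and Péché, 2009), and the Schur complement step is the block form of the one in YZZ.

Thirdly, the conclusions are slightly stronger. The non-spiked rate improves, and parts (a) and (b) of Assumption 3 in YZZ are not needed. Serially dependent factors are allowed throughout. No result of the papers discussed above is assumed, apart from the Kato–Temple inequality, which we reprove.

*Conventions.* The positive constants $c,K,K'$ may change between lines. The Euclidean and spectral norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and the $\ell^4$ norm is $\|\cdot\|_4$. "W.h.p." means with probability tending to one, and $\mathbb P^*$ is probability given the data. For an index set $J$, the matrix $Z_J$ consists of the columns of $Z$ in $J$. The same notation is used for other matrices, except that $F_J$ consists of rows of $F$.

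## 2. Factor model and bootstrap

The $p\times n$ data matrix is
$$X=LF^\top+\Psi E=AZ,\qquad A=(L,\Psi),\qquad Z=\begin{pmatrix}F^\top\\ E\end{pmatrix}=(z_1,\dots,z_n),$$
where $L$ is $p\times r$, $\Psi$ is $p\times p$, and both are deterministic.

**Assumption 1.**

(a) $F=CF^0$, where $C$ is a deterministic $n\times n$ matrix with $\|C\|\le K$ and $\|C\|_F^2=n$. The entries of $F^0$ and $E$ are independent and centered, with variance one and eighth moments at most $K$.

(b) $r$ is fixed and $\min\{n,p\}\to\infty$.

(c) $\|\Psi\|\le K$ and $\lambda_{[cp]}(\Psi\Psi^\top)\ge c$. Also $\lambda_r(L^\top L)\gg n^{-1}(n\vee p)\log n$, and $\lambda_i(L^\top L)\ge(1+c)\lambda_{i+1}(L^\top L)$ for $i<r$.

Let $\lambda_1\ge\dots\ge\lambda_{r+p}$ be the eigenvalues of $A^\top A$, with orthonormal eigenvectors $\gamma_k$. Put
$$\Sigma_2=\sum_{k>r}\lambda_k\gamma_k\gamma_k^\top,\quad B=\Sigma_2^{1/2},\quad \mu=\frac{\operatorname{tr}\Sigma_2}{n},\quad \nu=\frac{\operatorname{tr}\Sigma_2^2}{n},\quad \varepsilon_i=\frac{\mu}{\lambda_i}.$$
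Weyl's inequality applied to $AA^\top=LL^\top+\Psi\Psi^\top$ gives $\|\Sigma_2\|\le K$, $\mu\asymp p/n$, and $\lambda_i=\lambda_i(L^\top L)+O(1)$ for $i\le r$. Hence the spikes are separated by ratios of at least $1+c$, and
$$\lambda_r\gg n^{-1}(n\vee p)\log n,\qquad \varepsilon_i\asymp p/(n\lambda_i)=o(1/\log n).$$

The weights $W=\operatorname{diag}(w_1,\dots,w_n)$ are independent of $Z$. They are i.i.d. $\mathrm{Exp}(1)$ in the *multiplier bootstrap*. In the *standard bootstrap* they are multinomial with $n$ trials and equal probabilities. We also allow $W=I$. Set $\kappa=\lim\mathbb Ew_1^2$, which is $2$ for both bootstraps and $1$ for $W=I$. Write $w_{\max}=\max_jw_j$ and $\bar w=n^{-1}\operatorname{tr}W$.

The nonzero eigenvalues of $n^{-1}XWX^\top$ are those of
$$M=n^{-1}W^{1/2}X^\top XW^{1/2}=\sum_{k\le r}\lambda_kv_kv_k^\top+Q, \tag{1}$$
where
$$y_k=Z^\top\gamma_k,\quad v_k=n^{-1/2}W^{1/2}y_k,\quad Y=n^{-1/2}BZW^{1/2},\quad Q=Y^\top Y.$$
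Let $V=(v_1,\dots,v_r)$. The ordered eigenvalues and unit eigenvectors of $M$ are denoted by $\hat\lambda_i,\hat u_i$. When $W=I$ we write $\tilde\lambda_i,\tilde u_i$.

## 3. Spiked eigenvalues

### 3.1 Limiting representation

**Lemma 3.1.** *Under Assumption 1, for all three choices of $W$ and $i\le r$,*
$$\frac{\hat\lambda_i}{\lambda_i}=\frac1n\sum_jw_jy_{ij}^2+\kappa\varepsilon_i+o_p(\varepsilon_i)+O_p(n^{-1}).$$
*With a suitable choice of sign, $\|\hat u_i-v_i\|^2=o_p(\varepsilon_i)+O_p(n^{-1})$.*

YZZ center $\hat\lambda_i$ by two quantities. The first, after solving its defining equation, is
$$\theta_i=\lambda_i+\frac1n\sum_{k>r}\frac{\lambda_k}{1-\lambda_k/\lambda_i}.$$
The second is a solution $\hat\zeta_i\in[\bar w,2\bar w]$ of
$$\zeta=\frac1n\sum_j\frac{w_j}{1-w_jD(\zeta)},\qquad D(\zeta)=\frac1{n\theta_i}\sum_{k>r}\frac{\lambda_k}{1-\lambda_k\zeta/\theta_i}. \tag{2}$$

**Theorem 3.2 (Limiting representation).** *Under Assumption 1 and either bootstrap, for $i\le r$, the solution $\hat\zeta_i$ exists w.h.p., and*
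$$\frac{\hat\lambda_i}{\theta_i}-1=\frac1n\gamma_i^\top ZWZ^\top\gamma_i-\frac1n\operatorname{tr}W-\frac{\theta_i}{\lambda_i}+\hat\zeta_i+O_p\Big(\frac1n\Big)+o_p\Big(\frac p{n\lambda_i}\Big).$$

This is Theorem 3.3 of YZZ with the remainder given in their errata. Their additional error $O_p\big(n^{-3/2}(n\vee p)\lambda_i^{-1}\log n\big)$ does not appear.

### 3.2 Conditional on samples

**Assumption 2.** $\xi_i:=n^{-1}\sum_j\mathbb Ey_{ij}^4-1\ge c$ for $i\le r$.

Expanding the fourth moment gives the form of this assumption used by YZZ. Let $\tilde\sigma_i^2=\sum_j\tilde u_{ij}^4$. Put $s_i^2=\tilde\sigma_i^2$ for the multiplier bootstrap and $s_i^2=\tilde\sigma_i^2-n^{-1}$ for the standard bootstrap.

**Theorem 3.3 (Conditional on sample).** *Let Assumptions 1 and 2 hold and let $i\le r$. For either bootstrap the following limits hold in probability.*

*(a) If $p/(n\lambda_i)=O(n^{-1/2})$, then*
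$$\sup_t\Big|\mathbb P^*\big(\hat\lambda_i/\tilde\lambda_i-1-\varepsilon_i\le ts_i\big)-\Phi(t)\Big|\to0,$$
*where $\Phi$ is the standard normal distribution function. If $p/(n\lambda_i)=o(n^{-1/2})$, the term $\varepsilon_i$ may be omitted.*

*(b) If $p/(n\lambda_i)\gg n^{-1/2}$, then $\mathbb P^*(|\hat\lambda_i/\tilde\lambda_i-1|\le ts_i)\to0$ for each fixed $t$.*

This contains Theorem 3.5 of YZZ with the threshold corrected in their errata. It also covers the boundary case $p/(n\lambda_i)\asymp n^{-1/2}$.

## 4. Non-spiked eigenvalues

**Assumption 3.** $p\asymp n$, and $\sup_{n,k,j}\mathbb E|E_{kj}|^q<\infty$ for every $q$.

Let $\varphi=\|Q\|$. This is the top eigenvalue of $n^{-1}\Sigma_2^{1/2}ZWZ^\top\Sigma_2^{1/2}$, called $\hat\varphi_1$ by YZZ.

**Theorem 4.1.** *Under Assumptions 1 and 3 and the multiplier bootstrap, for every fixed $r\ge0$ and $c>0$,*
$$0\le\varphi-\hat\lambda_{r+1}=O_p(n^{-1+c}), \tag{3}$$
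$$\varphi=\mu w_{\max}+\nu/\mu+O_p(1/\log n). \tag{4}$$
*Consequently, for every real $x$,*
$$\mathbb P\Big(\frac{\hat\lambda_{r+1}-\nu/\mu}{\mu}-\log n\le x\Big)\to\exp(-e^{-x}).$$
*The same limit holds in probability for $\mathbb P^*$.*

Statement (3) strengthens Theorem 4.3 of YZZ. The rest gives the eigenvalue expansion and Gumbel limit of their Lemma 4.2, directly for all $r$.

## 5. Conclusion and discussion

Both arguments rest on a separation of scales. The spikes dominate $\|Q\|$, and $\|Q\|$ exceeds by a fixed factor the contribution of all but $n^\delta$ observations. The second separation comes from the unbounded weights, so the method does not address bounded multipliers. We do not reprove the finer auxiliary approximation by an implicit quantity $\lambda_0$ in Lemma 4.1 of YZZ. None of the theorems above needs it.

## Appendix A. Proof of results in Section 3

Besides Weyl's inequality, the Courant–Fischer formula and the Berry–Esseen theorem, we use four standard bounds. In each, $x$ has independent centered coordinates.

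**(I1)** If the coordinates have $q$th moments at most $K$, with $q\in\{4,8\}$, then $\mathbb E|h^\top x|^q\le K'\|h\|^q$ and $\operatorname{Var}(x^\top Gx)\le K'\|G\|_F^2$. Both follow by expanding the powers.

**(I2)** A $p\times n$ matrix with independent centered entries and fourth moments at most $K$ has expected norm at most $K'(\sqrt n+\sqrt p)$ (Latała, 2005).

**(I3)** For square-integrable $f(x)$, we have $\operatorname{Var}f(x)\le\sum_l\mathbb E\big(f(x)-f(x^{(l)})\big)_+^2$, where $x^{(l)}$ has $x_l$ replaced by an independent copy $x_l'$. This is the Efron–Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1).

**(I4)** If the coordinates have sub-Gaussian norm at most $b$, then
$$\mathbb P\big(|x^\top Gx-\mathbb Ex^\top Gx|>t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{b^4\|G\|_F^2},\frac t{b^2\|G\|}\Big\}\Big).$$
This is the Hanson–Wright inequality (Rudelson and Vershynin, 2013, Theorem 1.1).

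The moment computations for this appendix are in Appendix B.

### A.1 Proof of Lemma 3.1: one trial vector

**Step 1: rough location.** By Lemma B.1, $V^\top V=I+O_p(n^{-1/2})$ and $\|Q\|=o_p(\lambda_r)$. Let $\Lambda_1=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$. The nonzero eigenvalues of $V\Lambda_1V^\top$ are those of $\Lambda_1^{1/2}V^\top V\Lambda_1^{1/2}$, which lies between $(1\pm o_p(1))\Lambda_1$. Weyl's inequality therefore gives
$$\hat\lambda_k=\lambda_k(1+o_p(1))\quad(k\le r),\qquad\hat\lambda_{r+1}=o_p(\lambda_r). \tag{5}$$

**Step 2: the trial vector.** Project $v_i$ onto the orthogonal complement of $v_1,\dots,v_{i-1}$ and normalize, obtaining $u$. The removed component has norm $O_p(n^{-1/2})$. Thus $u=v_i+Vh$ with $\|h\|=O_p(n^{-1/2})$, and
$$u^\top v_k=0\ \ (k<i),\qquad(u^\top v_i)^2=\|v_i\|^2+O_p(n^{-1}),\qquad u^\top v_k=O_p(n^{-1/2})\ \ (k>i).$$
Lemma B.1(c) gives $\|Q^{1/2}Vh\|=o_p(\sqrt\mu)$, and hence $u^\top Qu=(\kappa+o_p(1))\mu$. It follows that
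$$\|Qu\|^2\le\|Q\|\,u^\top Qu=o_p(\lambda_i\mu).$$
The spikes larger than $\lambda_i$ contribute nothing to $Mu$. So (1) yields, for $\rho=u^\top Mu$ and $d=\|Mu-\rho u\|\le\|Mu-\lambda_iu\|$,
$$\frac\rho{\lambda_i}=\|v_i\|^2+(\kappa+o_p(1))\varepsilon_i+O_p(n^{-1}),\qquad\frac{d^2}{\lambda_i^2}=o_p(\varepsilon_i)+O_p(n^{-1}). \tag{6}$$

**Step 3: the Kato–Temple bound.** By (5) and (6), w.h.p. $|\hat\lambda_k-\rho|\ge g:=c\lambda_i$ for all $k\ne i$. Write $u=\sum_kt_k\hat u_k$ with $t_i\ge0$. Then
$$\sum_kt_k^2(\hat\lambda_k-\rho)=0,\qquad\sum_kt_k^2(\hat\lambda_k-\rho)^2=d^2.$$
Therefore $1-t_i^2\le d^2/g^2$ and
$$t_i^2|\hat\lambda_i-\rho|\le\sum_{k\ne i}t_k^2|\hat\lambda_k-\rho|\le d^2/g.$$
Since $\|\hat u_i-u\|^2\le2(1-t_i^2)$, both claims follow from (6). ∎

### A.2 Proof of Theorem 3.2: limiting representation

By definition, $\theta_i/\lambda_i=1+\varepsilon_i+o(\varepsilon_i)$. Uniformly on $[\bar w,2\bar w]$ we have $D(\zeta)=\varepsilon_i(1+o_p(1))$, and so $w_{\max}D(\zeta)=o_p(1)$. By (8) below, $n^{-1}\sum_jw_j^2=2+o_p(1)$.

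Hence the right side of (2) is $\bar w+(2+o_p(1))\varepsilon_i$, uniformly in $\zeta$. W.h.p. it maps $[\bar w,2\bar w]$ continuously into itself, so it has a fixed point. Every fixed point satisfies $\hat\zeta_i=\bar w+2\varepsilon_i+o_p(\varepsilon_i)$.

The explicit terms on the right of the theorem thus sum to $\|v_i\|^2-1+\varepsilon_i+o_p(\varepsilon_i)$. By Lemma 3.1 and $\|v_i\|^2=1+o_p(1)$, the left side is
$$\frac{\|v_i\|^2+2\varepsilon_i+o_p(\varepsilon_i)+O_p(n^{-1})}{1+\varepsilon_i+o(\varepsilon_i)}-1=\|v_i\|^2-1+\varepsilon_i+o_p(\varepsilon_i)+O_p(n^{-1}).\qquad∎$$

### A.3 Proof of Theorem 3.3: conditional on sample

Let $N=n^{-1}\sum_j(w_j-1)y_{ij}^2$, which is $O_p(n^{-1/2})$ by (8). Apply Lemma 3.1 with and without bootstrap and subtract:
$$\hat\lambda_i/\tilde\lambda_i-1=N+\varepsilon_i+o_p(\varepsilon_i+n^{-1/2}). \tag{7}$$
The eigenvector bound for $W=I$, together with $\|\cdot\|_4\le\|\cdot\|$, gives
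$$\tilde\sigma_i^{1/2}=\|\tilde u_i\|_4=n^{-1/2}\|y_i\|_4+o_p(\varepsilon_i^{1/2})+O_p(n^{-1/2}).$$
By Markov's inequality, events of probability $o(1)$ have $\mathbb P^*$-probability $o_p(1)$. So these error terms remain negligible conditionally.

In case (b), $\|y_i\|_4=O_p(n^{1/4})$ gives $s_i\le\tilde\sigma_i=o_p(\varepsilon_i)$. Meanwhile (7) equals $\varepsilon_i(1+o_p(1))$. This proves (b).

In case (a), the last display and Lemma B.2 give
$$n\tilde\sigma_i^2=n^{-1}\|y_i\|_4^4+o_p(1)=\xi_i+1+o_p(1).$$
Given $Z$, the variable $\sqrt nN$ is a sum of independent centered terms.

- For the multiplier bootstrap, the terms are $n^{-1/2}(w_j-1)y_{ij}^2$. Their total variance is $n^{-1}\|y_i\|_4^4$.
- For the standard bootstrap, the terms are $n^{-1/2}(y_{iI_l}^2-n^{-1}\|y_i\|^2)$, where $I_1,\dots,I_n$ are the resampled indices. Their total variance is $n^{-1}\|y_i\|_4^4-(n^{-1}\|y_i\|^2)^2=\xi_i+o_p(1)$.

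In both cases the variance is $ns_i^2+o_p(1)$ and is bounded away from zero w.h.p. The third absolute moments sum to at most $Kn^{-3/2}\sum_jy_{ij}^6=O_p(n^{-1/2})$. The Berry–Esseen theorem and (7) give the normal limit conditionally on $Z$. The statistic depends only on $(X,W)$, so its law given $Z$ is its law given $X$. ∎

## Appendix B. Technical lemmas for Section 3

In all three schemes $\mathbb Ew_j=1$ and $\mathbb Ee^{w_j/2}\le2$. Thus the weights have bounded moments and $w_{\max}=O_p(\log n)$. Also $\operatorname{Cov}(w)\preceq I$, and $\operatorname{Cov}(w_j^2,w_l^2)\le0$ for $j\ne l$. For multinomial weights the last fact holds because $\mathbb E(w_l^2\mid w_j)$ decreases in $w_j$. Hence, for deterministic $t\in\mathbb R^n$,
$$\operatorname{Var}\sum_jw_jt_j\le\|t\|^2,\qquad\operatorname{Var}\sum_jw_j^2t_j^2\le K\sum_jt_j^4. \tag{8}$$

Split $\gamma_i=\binom ab$ with $a\in\mathbb R^r$ and $b\in\mathbb R^p$. The eigenvector equation gives $\lambda_ib=\Psi^\top A\gamma_i$, and $\|A\gamma_i\|=\lambda_i^{1/2}$. So
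$$\|b\|\le K\lambda_i^{-1/2}\to0\qquad(i\le r). \tag{9}$$
Let $T$ be the lower right $p\times p$ block of $\Sigma_2$. Then $\|T\|\le K$ and $\operatorname{tr}T=n\mu+O(1)$.

**Lemma B.1.** *Under Assumption 1, for all three choices of $W$:*

*(a) $\mathbb Ey_{ij}^8\le K$ and $V^\top V=I+O_p(n^{-1/2})$;*

*(b) $\|Z\|^2=O_p(n\vee p)$ and $\|Q\|=o_p(\lambda_r)$;*

*(c) $v_i^\top Qv_i=(\kappa+o_p(1))\mu$ for $i\le r$.*

*Proof.* (a) List the entries of $F^0$ and $E$ in a vector $x$. For a unit vector $g$, we have $Z^\top g=G_gx$, where the deterministic matrix $G_g$ has $n$ rows and norm at most $K$. By (I1), $\mathbb E(z_j^\top g)^8\le K$.

For unit vectors $g,h$, the quadratic form $g^\top ZZ^\top h$ has mean $ng^\top h$, because $\|C\|_F^2=n$. Its variance is at most $K\|G_g^\top G_h\|_F^2\le K'n$. Combining this with (8), the matrix $\Delta=n^{-1}ZWZ^\top-I$ satisfies
$$\mathbb E(g^\top\Delta h)^2\le K/n. \tag{10}$$
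Taking $g,h$ among $\gamma_1,\dots,\gamma_r$ proves (a).

(b) Use (I2), $\mathbb E\|F\|_F^2=nr$, and $\|Q\|\le Kw_{\max}\|Z\|^2/n$.

(c) Since $B\gamma_i=0$, we have $v_i^\top Qv_i=\|B\Delta\gamma_i\|^2$. By (9) and (10),
$$\mathbb E\big\|\Delta\tbinom0b\big\|^2\le K(p+r)\|b\|^2/n=o(\mu).$$
The first $r$ coordinates of $\Delta\binom a0$ have squared norm $O_p(1/n)=o_p(\mu)$. Its last $p$ coordinates are $n^{-1}Eh$, where $h=WFa$. Thus
$$\|B\Delta\gamma_i\|=n^{-1}\|T^{1/2}Eh\|+o_p(\sqrt\mu).$$
Given $(W,F)$, the coordinates of $Eh$ are independent and centered, with variance $\|h\|^2$ and fourth moment at most $K\|h\|^4$. By (I1),
$$\|T^{1/2}Eh\|^2=\|h\|^2\big(\operatorname{tr}T+O_p(\sqrt p)\big)=\|h\|^2\,n\mu\,(1+o_p(1)).$$
Finally, (8), (9) and (10) with $W=I$ give
$$n^{-1}\|h\|^2=\mathbb Ew_1^2\cdot n^{-1}\|Fa\|^2+o_p(1)=\kappa+o_p(1).\qquad∎$$

**Lemma B.2.** *Under Assumption 1, $n^{-1}\|y_i\|_4^4=\xi_i+1+o_p(1)$ for $i\le r$.*

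*Proof.* Write $y_i=Cx+E^\top b$. Here $x=F^0a$ has independent centered coordinates with bounded eighth moments. By (I1) and (9), $\mathbb E\|E^\top b\|_4^4=o(n)$. Hölder's inequality then shows that $\|y_i\|_4^4$ and $f(x)=\|Cx\|_4^4$ differ by $o(n)$ in $L^1$. So it suffices to prove $\operatorname{Var}f(x)=o(n^2)$.

Convexity gives $f(x)-f(x^{(l)})\le\partial_lf(x)(x_l-x_l')$. Also $\|\nabla f(x)\|^2\le K\sum_j(Cx)_j^6$. By (I3) and Hölder's inequality with exponents $4$ and $4/3$,
$$\operatorname{Var}f(x)\le K\,\mathbb E\Big[\big(1+\max_lx_l^2\big)\sum_j(Cx)_j^6\Big]\le K'n^{1/4}\cdot n.\qquad∎$$

## Appendix C. Proof of results in Section 4: preliminaries

From now on the assumptions of Theorem 4.1 hold. In particular $\mu\asymp1$, $\|Z\|^2=O_p(n)$ and $w_{\max}=\log n+O_p(1)$.

### C.1 Few columns are nearly orthogonal

**Lemma C.1.** *Fix $\alpha\in(0,1)$ and let $J=\{j:w_j>\alpha\log n\}$. Then $\|n^{-1}Z_J^\top\Sigma_2Z_J-\mu I\|=o_p(1)$.*

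*Proof.* This is the usual net argument. The size $|J|$ is binomial with mean $n^{1-\alpha}$. We may therefore condition on $W$ and assume $|J|\le2n^{1-\alpha}$. Since $\mathbb E\|F_J\|_F^2\le K|J|=o(n)$, it suffices to treat $n^{-1}E_J^\top TE_J$.

Truncate the entries of $E$ at $\tau=n^{\alpha/8}$. By Assumption 3, w.h.p. no entry changes. The truncated entries have means $O(n^{-2})$ and variances $1+o(1)$, uniformly. So we may replace $E$ by its truncated and centered version $E'$.

For a unit vector $u$, the coordinates of $E_J'u$ are independent and centered, with variance $1+o(1)$. By Hoeffding's lemma their sub-Gaussian norm is at most $K\tau$. For fixed $t>0$ and large $n$, (I4) gives
$$\mathbb P\big(|n^{-1}u^\top E_J'^\top TE_J'u-\mu|>t\big)\le2\exp(-c_tn^{1-\alpha/2}).$$
The unit sphere has a $1/4$-net of at most $9^{|J|}$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. A union bound finishes the proof, because $|J|=o(n^{1-\alpha/2})$. ∎

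### C.2 The resolvent of the light columns

Fix $\delta\in(0,1/2)$ and put
$$H=\{j:w_j>(1-\delta)\log n\},\qquad S_0=Y_{H^c}Y_{H^c}^\top,\qquad q=1-\delta/2.$$
W.h.p. $H$ contains the index of $w_{\max}$. Let $\mathcal F$ be generated by $W$, $F$ and the columns of $E$ outside $H$. Given $\mathcal F$, the entries of $E_H$ are independent and keep their original laws.

**Lemma C.2.** *We have $\varphi\asymp\log n$ in probability, and $\|S_0\|\le q\varphi$ w.h.p. Moreover, $R=(I-S_0/\varphi)^{-1}$ satisfies*
$$\|Z_H^\top BRBZ_H-\operatorname{tr}(\Sigma_2R)I\|=O_p(n^{1/2+\delta}), \tag{11}$$
$$\|Z_H^\top BRh\|+\|Z_H^\top h\|=O_p(n^{\delta/2})\|h\| \tag{12}$$
*for any $\mathcal F$-measurable vector $h$.*

*Proof.* **Step 1: separation.** Clearly $\varphi\le w_{\max}\|BZ\|^2/n=O_p(\log n)$. The diagonal entry of $Q$ at the largest weight and Lemma C.1 give $\varphi\ge(\mu+o_p(1))\log n$.

For any $\alpha\in(0,1)$, split $H^c$ according to membership in the set $J$ of Lemma C.1. This gives
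$$\frac{\|S_0\|}{\log n}\le\alpha\frac{\|BZ\|^2}n+(1-\delta)\frac{\|BZ_J\|^2}n=\alpha\frac{\|BZ\|^2}n+(1-\delta)\mu+o_p(1).$$
The variable $\|BZ\|^2/n$ is tight and $\alpha$ is arbitrary. Hence $\|S_0\|\le q\varphi$ w.h.p.

**Step 2: second moments.** Put $m=|H|+\|F_H\|_F^2$, so that $\mathbb Em\le Kn^\delta$. For an $\mathcal F$-measurable vector $h$ and matrix $G$,
$$\mathbb E\big[\|Z_H^\top h\|^2\mid\mathcal F\big]\le m\|h\|^2,\qquad\mathbb E\big[\|Z_H^\top GZ_H-(\operatorname{tr}G)I\|\mid\mathcal F\big]\le Km\sqrt n\,\|G\|. \tag{13}$$
The first bound is immediate. For the second, split $G$ into blocks matching $F^\top$ and $E$.

- By (I1), each of the $|H|^2$ entries of $E_H^\top G_{22}E_H-(\operatorname{tr}G_{22})I$ has conditional second moment at most $Kp\|G\|^2$. This bounds the Frobenius norm.
- Each cross term has conditional mean norm at most $\|F_H\|_F\|G\|\sqrt{p|H|}$.
- The terms $F_HG_{11}F_H^\top$ and $(\operatorname{tr}G_{11})I$ have norm at most $Km\|G\|$.

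**Step 3: summation.** The matrix $U=S_0/\|S_0\|$, taken as zero if $S_0=0$, is $\mathcal F$-measurable. On the event of Step 1,
$$R=\sum_{k\ge0}t^kU^k,\qquad t=\|S_0\|/\varphi\le q.$$
Only the scalar $t$ depends on $E_H$. On this event the left side of (11) is at most
$$\sum_{k\ge0}q^k\big\|Z_H^\top BU^kBZ_H-\operatorname{tr}(BU^kB)I\big\|.$$
By (13), this sum has conditional mean at most $Km\sqrt n/(1-q)$. Likewise $\|Z_H^\top BRh\|\le\sum_kq^k\|Z_H^\top BU^kh\|$, and this sum has conditional mean at most $K\sqrt m\,\|h\|/(1-q)$. Markov's inequality gives (11) and (12). ∎

## Appendix D. Proof of Theorem 4.1

We work on the event $\|S_0\|\le q\varphi$, where $\|R\|\le2/\delta$.

**Step 1: location of $\varphi$.** The matrix
$$\varphi I-YY^\top=\varphi R^{-1}-Y_HY_H^\top$$
is positive semidefinite and singular. Conjugating by $R^{1/2}$ shows that $\varphi=\|Y_H^\top RY_H\|$. By (11), $Y_H^\top RY_H$ is within $O_p(n^{\delta-1/2}\log n)$ of $n^{-1}\operatorname{tr}(\Sigma_2R)\operatorname{diag}(w_j)_{j\in H}$. Therefore
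$$\varphi=w_{\max}\,n^{-1}\operatorname{tr}(\Sigma_2R)+O_p(n^{\delta-1/2}\log n). \tag{14}$$

Expand $R=I+S_0/\varphi+S_0RS_0/\varphi^2$. Since $\|S_0\|_F\le n^{-1}\|BZ\|^2\|W\|_F=O_p(\sqrt n)$, the last term contributes $O_p(\varphi^{-2})$ to $n^{-1}\operatorname{tr}(\Sigma_2R)$.

For the middle term, each $z_j$ has independent coordinates, all but $r$ of which have variance one. So (I1) gives $\mathbb E|z_j^\top\Sigma_2^2z_j-n\nu|\le K\sqrt n$. Also $\sum_{j\notin H}w_j=n+O_p(\sqrt n)$, because $w_{\max}|H|=o_p(\sqrt n)$. Hence
$$n^{-1}\operatorname{tr}(\Sigma_2S_0)=n^{-2}\sum_{j\notin H}w_jz_j^\top\Sigma_2^2z_j=\nu+O_p(n^{-1/2}).$$

Now (14) reads
$$\varphi=\mu w_{\max}+\nu w_{\max}/\varphi+O_p(1/\log n).$$
In particular $\varphi=\mu w_{\max}+O_p(1)$, so $w_{\max}/\varphi=1/\mu+O_p(1/\log n)$. Substituting this back proves (4).

**Step 2: the top noise eigenvector is nearly orthogonal to the factors.** If $r=0$, then $M=Q$ and (3) is trivial, so let $r\ge1$. Take a unit vector $\beta$ with $Q\beta=\varphi\beta$, and set $\omega=Y\beta$. Then $\beta=Y^\top\omega/\varphi$. This gives $\omega=Y_H\beta_H+S_0\omega/\varphi$, that is,
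$$\omega=RY_H\beta_H,\qquad\beta_{H^c}=\varphi^{-1}Y_{H^c}^\top RY_H\beta_H.$$
For $i\le r$, the vector $h=Y_{H^c}(v_i)_{H^c}$ is $\mathcal F$-measurable, and $\|h\|\le\sqrt\varphi\,\|v_i\|$. By (12) and $\|\beta_H\|\le1$,
$$|v_i^\top\beta|\le\sqrt{\frac{w_{\max}}n}\Big(\|Z_H^\top\gamma_i\|+\varphi^{-1}\|Z_H^\top BRh\|\Big)=O_p\big(\sqrt{n^{\delta-1}\log n}\big).$$
Let $P$ be the orthogonal projection onto the range of $V$. Since $V^\top V=I+o_p(1)$,
$$\pi:=\|P\beta\|^2=O_p(n^{\delta-1}\log n). \tag{15}$$

**Step 3: comparison of $\hat\lambda_{r+1}$ and $\varphi$.** Weyl's inequality gives $\hat\lambda_{r+1}\le\varphi$. By Lemma B.1 and (15), w.h.p. $M\succeq2\varphi P+Q$ and $\pi<1$.

Consider the $(r+1)$-dimensional space of vectors $x=t\beta+u$ with $t\in\mathbb R$ and $u$ in the range of $V$. We have $(\varphi I-Q)\beta=0$ and $u=Px-tP\beta$. Thus
$$x^\top(\varphi I-Q)x=u^\top(\varphi I-Q)u\le\varphi\|u\|^2\le2\varphi\|Px\|^2+2\varphi t^2\pi.$$
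It follows that $x^\top Mx\ge\varphi\|x\|^2-2\varphi t^2\pi$. Moreover $\|x\|^2\ge\|(I-P)x\|^2=t^2(1-\pi)$. The Courant–Fischer formula now gives
$$0\le\varphi-\hat\lambda_{r+1}\le\frac{2\varphi\pi}{1-\pi}=O_p(n^{\delta-1}\log^2n).$$
Choosing $\delta<c$ proves (3).

**Step 4: the Gumbel limit.** By (3) and (4), $(\hat\lambda_{r+1}-\nu/\mu)/\mu=w_{\max}+o_p(1)$. The weights are independent of $X$, and
$$\mathbb P(w_{\max}\le\log n+x)=(1-e^{-x}/n)^n\to\exp(-e^{-x}).$$
This gives the unconditional limit. The conditional limit follows by applying Markov's inequality to the error, as in Section A.3. ∎
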